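\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage, mathtools, amssymb, hyperref, microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\Mst}{\overline{\mathcal M}_{\gamma,\nu}}
\newcommand{\Mc}{\overline{M}_{\gamma,\nu}}
\newcommand{\nor}{\mathrm{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
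\DeclareMathOperator{\ord}{ord}

\title{Stabilization morphisms for moduli of fibered surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ascher and Bejleri attach to a twisted stable map to $\Mst$ a surface pair that is stable over the coarse space $\Mc$. They ask whether forgetting the map gives a morphism to the moduli space of stable pairs. We answer this for all $(\gamma,\nu)$. On the closure of the locus where the base curve is stable, with no normalization, the morphism exists in every genus and degree if and only if $\gamma=0$ or $(\gamma,\nu)=(1,1)$. For arbitrary $(\gamma,\nu)$ it exists near every map for which no stabilizer on a rational tail exchanges the branches of a node of a fiber. We also compute the flips that occur in stable reduction, for fibers of any genus.
\end{abstract}

\maketitle

\section{Introduction}

Twisted stable maps give a way to compactify moduli of surfaces fibered in $\nu$-pointed curves of genus $\gamma$ \cite{av,av2}. A point of the stack $\calK=\calK_{g,n}(\Mst)$ of such maps is a family of stable curves over a nodal orbifold curve. Its coarse space is a \emph{twisted surface} $(f:X\to C,\ S+F)$, with $\nu$ sections $S$ and with reduced fibers $F$ over the $n$ marked points $\Sigma\subset C$. The main theorem of Ascher and Bejleri \cite[Theorems 1.1 and 1.2]{ab} gives morphisms
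$$
\calK\longrightarrow \calF\longrightarrow \calA(\Mc),
$$
where $\calF$ is the stack of twisted surfaces and $\calA(V)$ is the stack of Alexeev stable maps from surface pairs to $V$.

The map to $\Mc$ is auxiliary, and one would like to remove it. More generally, fix a morphism $\Mc\to V$ to a projective scheme. Let $\calF^\circ_V\subset\calF$ be the open substack where $(C,\Sigma)\to V$ is a stable map, and let $\calF_V$ be its schematic closure. Composition with $\Mc\to V$ defines
$$
\varphi_V:\calF^\circ_V\longrightarrow\calA(V).
$$
The difficulty in extending $\varphi_V$ to $\calF_V$ comes from \emph{tails}: unmarked connected subcurves of arithmetic genus $0$ that are contracted in $V$ and attached to the rest of $C$ at one node. Removing a tail requires flips, and flips need not commute with base change.

A \emph{reflection} of a twisted stable map is a node of the fiber over the attaching point of a tail, whose two branches are exchanged by an element of the stabilizer of that point. Our first theorem says that reflections are the only obstruction.

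\begin{theorem}[See Theorems \ref{thm:main} and \ref{thm:elliptic}]\label{thm:A}
The morphism $\varphi_V$ extends to an open substack of $\calF_V$ containing every point that comes from a twisted stable map without reflections. If $\gamma=0$ or $(\gamma,\nu)=(1,1)$, it extends to a morphism
$$
\varphi_V:\calF_V\longrightarrow\calA(V).
$$
In both cases the resulting family of surfaces maps to the stabilization of $(C,\Sigma)\to V$.
\end{theorem}

The stack $\calF_V$ is allowed to be non-normal and non-reduced, and its general surfaces may be non-normal. The same statement follows for the corresponding closed substack of $\calK$. For $V=\Mc$ there are no tails, and we recover the morphism of \cite{ab}.

\subsection{Forgetting the map}

Let $V$ be a point and let $2g-2+n>0$. Following \cite{ab}, write $\calF^v_{g,n}(\gamma,\nu)$ for the closure of the locus of twisted surfaces over smooth curves, taken in the stack of stable pairs with a map to a stable curve. Question 1 of \cite{ab} asks whether forgetting the map to $\Mc$ defines a morphism to $\calF^v_{g,n}(\gamma,\nu)$. Outside the two cases of Theorem \ref{thm:A}, this fails already on closed points.

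\begin{theorem}[See Theorem \ref{thm:example}]\label{thm:B}
Suppose that $\gamma\ge2$, or that $\gamma=1$ and $\nu\ge2$. For every $(g,n)$ with $2g-2+n>0$, there are two one-parameter families of twisted surfaces over smooth curves with the same limit in $\calK$ and different limits in $\calF^v_{g,n}(\gamma,\nu)$. For large $g$, the two limits are not isomorphic even as pairs.
\end{theorem}

\begin{cor}
Let $2g-2+n>0$, and consider the closure in $\calF$ of the locus where $C$ is smooth. Forgetting the map defines a morphism from this closure to $\calF^v_{g,n}(\gamma,\nu)$ in every degree if and only if $\gamma=0$ or $(\gamma,\nu)=(1,1)$.
\end{cor}

\subsection{Stable limits}

The method also bounds the failure.

\begin{theorem}[See Proposition \ref{prop:flip} and Theorem \ref{thm:count}]\label{thm:C}
Fix a twisted stable map with $r$ reflections. The one-parameter families in $\calF^\circ_V$ that converge to its twisted surface have at most $2^r$ different limits in $\calA(V)$.
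\end{theorem}

Here is the idea of the proofs. We contract one irreducible tail at a time by a minimal model program with scaling. In each flip, no new curve appears on the surfaces over the tail, and the adjacent surfaces are blown up. Away from reflections this blowup is toric. Its rays are determined by the nef threshold and by the different along the double curve, and both can be read from the central fiber. A computation with torus weights shows that the flipped surface has no infinitesimal deformations over the contracted one. These two facts force the flip to exist over the whole base. At a reflection the adjacent surface can have a dihedral singularity, and the flip may have to choose between the two ends of its dual graph.

We do not decide which individual maps with reflections are points of indeterminacy. We also do not treat components of $\calF$ that miss $\calF_V^\circ$.

\subsection{Earlier work}

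La Nave \cite{ln} found the flip that removes the section over a tail of an elliptic surface. Ascher--Bejleri \cite{ab2} and Inchiostro \cite{inc} used it to construct reduction morphisms for elliptic surfaces, working over normal or seminormal bases. In any dimension, log canonical models exist in locally stable families over a \emph{normal} base when the generic fiber is normal and has such a model. This is due to Meng--Zhuang \cite[Theorem 1.1]{mz}, who extend work of Ascher--Bejleri--Inchiostro--Patakfalvi \cite{abip}. It gives the forgetful morphism on the normalizations of the components of $\calF_{\mathrm{pt}}$ whose general surface is normal. An example in \cite[Section 8]{abip} shows that normalization is needed in general when weights are reduced. Our results say when it is needed for twisted surfaces.

The idea of studying a flip through the fibers of a morphism of moduli spaces comes from \cite{abip}. Flips that can be computed from the central fiber also appear in \cite{htu,dh}. Our rigidity statement is a logarithmic, non-normal relative of the results on P-resolutions in \cite[Section 3]{ksb}.

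\subsection{Conventions}

We work over $\CC$, with schemes of finite type. The degree of twisted stable maps is fixed and omitted from the notation. On normal surfaces we use Mumford's pullback and intersection numbers.

\section{Families of stable pairs}

\begin{definition}
A \textbf{locally stable family} over $B$ is a flat projective morphism $X\to B$ with a closed subscheme $\Delta\subset X$, flat over $B$, such that
\begin{enumerate}
\item the fibers are connected semi-log canonical (slc) surface pairs with reduced boundary;
\item the sheaves $\omega_{X/B}^{[m]}(m\Delta)$ are flat over $B$ and commute with base change.
\end{enumerate}
We write $K+\Delta$ for the relative log canonical class. Given a morphism $X\to Q$, the family is \textbf{stable over $Q$} if $K+\Delta$ is ample over $Q$ on each fiber.
\end{definition}

Over a smooth curve, local stability means that $(X,\Delta+X_t)$ is slc for every fiber $X_t$ \cite[Chapter 2]{kolbook}.

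\begin{theorem}[\cite{alexeev}, with the theory of families in \cite{kolbook}]\label{thm:moduli}
Let $V$ be a projective scheme. Locally stable families with a morphism to $V$, over which they are stable, form a Deligne--Mumford stack $\calA(V)$. It is a disjoint union of proper stacks.
\end{theorem}

The normalization of an slc surface pair carries a boundary $\Theta$, the sum of the conductor and the preimage of $\Delta$. The gluing involution $\tau$ of the normalized conductor preserves the different, and the surface is the quotient by the equivalence relation that $\tau$ generates \cite[Propositions 5.3 and 5.12]{kolsing}.

Let $(P,\Theta)$ be a numerically log canonical surface pair with $\Theta$ reduced, and let $w\in\Theta$. Then the pair is log canonical (lc) at $w$, and its analytic germ has one of three forms \cite[Section 4.1, Theorem 4.15]{km}.
\begin{itemize}
\item It is toric, and $\Theta$ is one invariant curve. The pair is plt, and the different has coefficient $1-1/d$, where $d$ is the determinant of the cone.
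\item It is toric, and $\Theta$ is the union of both invariant curves.
\item It is \textbf{dihedral}. On the minimal resolution, $\Theta$ and exceptional curves $E_1,\dots,E_k$ form a chain, and two further $(-2)$-curves $\Gamma,\Gamma'$ meet $E_k$. The $E_i$ have log discrepancy $0$, and $\Gamma,\Gamma'$ have log discrepancy $1/2$.
\end{itemize}
In the last two cases $w$ is an lc center and the different has coefficient $1$.

\begin{lemma}\label{lem:forms}
Consider two locally stable families over a smooth pointed curve $(R,0)$, with morphisms to a projective $R$-scheme $Q$, that agree over $R\setminus0$. For divisible $m$, the sheaves $\calO(m(K+\Delta))$ of the two families have the same pushforward to $Q$. The same holds on the normalizations of the total spaces.
\end{lemma}

\begin{proof}
Both normalizations are lc after adding the central fiber to the boundary. So on either one, a section is a section over $R\setminus 0$ with at most logarithmic poles along every divisorial valuation over $0$. The total spaces are $S_2$, and smooth at the generic points of the central fibers. Hence a section descends from the normalization if it does so over $R\setminus0$.
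\end{proof}

\subsection{Contractions and flips over a base}

Until the end of Section \ref{sec:elliptic}, $B^\circ\subset B$ is a schematically dense open subset and $b\in B$ is a closed point. We replace $B$ by \'etale neighborhoods of $b$ without comment. A \textbf{test curve} is a morphism $(R,0)\to(B,b)$ from a smooth affine pointed curve that sends $R\setminus0$ into $B^\circ$. We allow ourselves to shrink $R$ and to make finite base changes. We write $t$ for a local parameter at $0$.

\begin{lemma}\label{lem:contract}
Let $(X,\Delta)\to B$ be locally stable, with a morphism to a projective $B$-scheme $Q$. Let $A$ be a $\Q$-line bundle. Suppose that $A$ and $mA-(K+\Delta)$, for $m\gg0$, are nef over $Q$ on $X_b$ and ample over $Q$ above $B^\circ$. Then there is a factorization $X\xrightarrow{\pi}W\to Q$ such that $W$ is flat over $B$ and $A=\pi^*A_W$ with $A_W$ ample over $Q$. Moreover $\pi_*\calO_X=\calO_W$, and this remains true on the fiber over $b$ and on every test curve. The morphism $\pi$ is an isomorphism over $B^\circ$.
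\end{lemma}

\begin{proof}
Take a test curve. Every slc stratum of $(X_R,\Delta_R)$ dominates $R$, so $mA_R-(K+\Delta_R)$ is nef over $Q_R$ and relatively big on each stratum. By the base point free theorem \cite[Theorem 1.16]{fujino}, $A_R$ is semiample over $Q_R$. By the vanishing theorem \cite[Theorem 1.10]{fujino}, the higher direct images of $\calO_{X_R}$ under the associated contraction vanish.

Add to $A$ the pullback of a sufficiently ample divisor on $Q$. For sufficiently divisible $m$, the bundle $mA_R$ is then globally generated with no higher cohomology, and so the same is true of $mA_b$. By cohomology and base change, over $\calO_{B,b}$ the bundle $mA$ is globally generated, and its section ring is flat and commutes with base change. Take $\Proj$ and spread out.
\end{proof}

In this situation, Theorem \ref{thm:moduli} gives for each test curve a family
$$
\pi^+:(X_R^+,\Delta_R^+)\to W_R
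$$
that is stable over $W_R$ and equals $(X,\Delta)$ over $R\setminus0$. We call $(X_0^+,\Delta_0^+)\to W_b$ the \textbf{limit}. Let $\Delta_W$ be the schematic image of $\Delta$. A \textbf{first order deformation} of the limit is a locally stable deformation over $\CC[\epsilon]$, together with an extension of the map to $W_b$ that sends the boundary into $(\Delta_W)_b$.

\begin{lemma}\label{lem:descent}\leavevmode
\begin{enumerate}
\item The morphism $\pi^+$ is an isomorphism away from finitely many curves in $X_0^+$, each contracted to a point. We call them the \textbf{flipped curves}. If $A=K+\Delta$ there are none.
\item Away from the flipped curves, the map to $W_b$ trivializes every first order deformation of the limit, including its boundary.
\item Suppose that the limit is independent of the test curve and that its first order deformations are trivial. Then there is a locally stable family $(X^+,\Delta^+)$ over $B$, stable over $W$, that equals $(X,\Delta)$ over $B^\circ$.
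\end{enumerate}
In particular, if $A=K+\Delta$, then $W$ underlies a locally stable family that is stable over $Q$.
\end{lemma}

\begin{proof}
(1) Since $-(K+\Delta)$ is $\pi$-nef, the negativity lemma shows that the log pluricanonical sheaves of the normalization $X_R^\nor$ push forward to reflexive sheaves on $W_R^\nor$. By Lemma \ref{lem:forms}, the normalization of $X_R^+$ is the $\Proj$ of their sum. So it is small over $W_R^\nor$ \cite[Lemma 6.2]{km}, and it equals $W_R^\nor$ if $A=K+\Delta$. The fiber $W_b$ is reduced because $\pi_*\calO_{X_b}=\calO_{W_b}$. Hence $W_R$ is $S_2$ and $\pi^+$ is an isomorphism in codimension one. It is therefore an isomorphism wherever it is finite.

(2) Away from the flipped curves, the deformed surface maps to $W_b\times\Spec\CC[\epsilon]$ by an open immersion. Specialization of cycles gives $\pi_*\Delta_b=\pi^+_*\Delta_0^+$, and this cycle is reduced. So $\Delta\to W$ is a closed immersion over each of its generic points, and $(\Delta_W)_b$ is reduced there. Thus the deformed boundary is constant at its generic points. It is flat with reduced fiber, so it is constant.

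(3) Embed $W$ in $\PP^N\times B$. Families that are stable over $W$, with boundary mapping into $\Delta_W$, form a closed substack $\calH$ of $\calA(\PP^N)\times B$. The given family is a section of $\calH$ over $B^\circ$. Its schematic closure $B'$ is proper over $B$. Every point of $B'$ over $b$ is a limit along a test curve, so there is just one. It has no automorphisms by (1), and the tangent space of the fiber is zero by assumption. Hence $B'\to B$ is a closed immersion near $b$. As $B^\circ$ is schematically dense, it is an isomorphism near $b$.
\end{proof}

\section{Twisted surfaces and their tails}

A twisted stable map \cite{av2} is a representable morphism $\calC\to\Mst$ from a pointed nodal orbifold curve, with cyclic stabilizers at the nodes and marked points, whose coarse map $(C,\Sigma)\to\Mc$ is stable. For a family of these, let $\calX\to\calC$ be the induced family of curves, with sections $\calS$ and marked fibers $\widetilde F$. Let $\psi:\calX\to X$ be the coarse space, and let $\Delta=S+F$ be the image of $\calS+\widetilde F$.

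The fibers of $(X,\Delta)\to B$ are slc by \cite[Section 4]{ab}. The sheaves $\psi_*\big(\omega_{\calX/B}(\calS+\widetilde F)^{\otimes m}\big)$ are flat, commute with base change, and have $S_2$ fibers. They agree with $\omega^{[m]}_{X/B}(m\Delta)$ in relative codimension one, hence everywhere. So the family is locally stable. We give $\calF$ the structure of the schematic image of $\calK$ in the stack of diagrams $(X,\Delta)\to(C,\Sigma)\to\Mc$.

The class
\begin{equation}\label{eq:J}
J=K+\Delta-f^*(K_C+\Sigma)
\end{equation}
pulls back to $\omega_{\calX/\calC}(\calS)$. It is therefore $f$-ample, and it is nef on each twisted surface \cite[Theorem 0.4]{keel}. It follows that $(X,\Delta)$ is stable over $V$ whenever $(C,\Sigma)$ is. This defines $\varphi_V$ on $\calF_V^\circ$.

\begin{definition}
A point of the normalization of an slc surface pair is a \textbf{reflection point} if it is dihedral, or if $\Theta$ has two branches there and $\tau$ fixes the point on one of them.
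\end{definition}

\begin{lemma}\label{lem:reflection}
On a twisted surface, every reflection point over the attaching node of a tail is the image of a reflection of the twisted stable map.
\end{lemma}

\begin{proof}
Take a point of the fiber of $\calX$ whose stabilizer preserves each branch of the fiber through it. Restrict to one branch of $\calC$, with coordinate $x$. A chart of $\calX$ is then smooth, or $zz'=x^k$, or $zz'=0$, and the stabilizer acts diagonally. So each normalized branch of the quotient is toric with invariant boundary. The involution $\tau$ exchanges the curves in the fiber with curves lying over the other branch of $C$. In the last case it also exchanges the two copies of $z=z'=0$, which lie on different planes. Thus it has no fixed point here.
\end{proof}

\begin{definition}
Let $B\to\calF$ be a family such that the preimage $B^\circ$ of $\calF_V^\circ$ is schematically dense. Let $\overline C$ be the stabilization of $(C,\Sigma)\to V$. A \textbf{stabilization} of the family is a locally stable family $(\overline X,\overline\Delta)\to\overline C\to B$, stable over $V$, together with an open immersion $U\to X$ over $\overline C$. Here $U\subset \overline X$ is open, dense in each fiber, and contains the fibers over $B^\circ$. We require that $U\to X$ be an isomorphism of pairs over $B^\circ$.
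\end{definition}

\begin{lemma}\label{lem:unique}
A stabilization is unique up to unique isomorphism. Hence stabilizations can be constructed \'etale locally on $B$.
\end{lemma}

\begin{proof}
The scheme of isomorphisms in $\calA(V)$ between two stabilizations is finite and unramified over $B$, and it has a section over $B^\circ$. Along any test curve this section converges to the birational map of central fibers obtained by passing through $X_b$. So its closure has one point over $b$. The closure is then a closed subscheme of $B$ containing $B^\circ$, and it equals $B$.
\end{proof}

\section{Flips over a rational tail}\label{sec:flips}

\subsection{Contracting one component}

Let $(C,\Sigma)\to V$ be a family of pointed nodal curves over $B$ that is stable over $B^\circ$. Let $f:(X,\Delta)\to C$ be locally stable over $B$ and stable over $C$. Suppose that $T\subset C_b$ is an irreducible tail, and that $X_b$ is a twisted surface over a neighborhood of the attaching node.

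Let $\rho:C\to C'$ contract $T$. It is obtained by adding sections through the other components of $C_b$ and stabilizing, and it is an isomorphism over $B^\circ$. Put $o=\rho(T)$ and
$$
N=f^*(K_C-\rho^*K_{C'}).
$$
On a test curve the node has equation $uv=t^\ell$, where $u$ is a coordinate on $C'_b$ at $o$. Then $K_C-\rho^*K_{C'}=\ell T$ and $T^2=-1/\ell$.

\begin{definition}
A \textbf{model} is a locally stable family $(X,\Delta)\to C'\to B$ with a $\Q$-line bundle $N$ and a rational number $c_0>0$ such that the following hold.
\begin{enumerate}
\item The class $K+\Delta-c_0N$ is ample over $C'$. Over $B^\circ$ the family is the initial one and $N$ is trivial.
\item On every test curve, $X_R$ agrees with the initial family away from $o$. It also does so at the generic points of all components, double curves and boundary curves of $X_b$.
\item On every test curve $N_R\sim_\Q\ell Z$, where $Z$ is the union of the components of $X_b$ that map to $o$.
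\end{enumerate}
\end{definition}

The initial family is a model for $c_0\gg0$. In any model, let $Y$ be the union of the components of $X_b$ not in $Z$. By (2), the restriction of $\ell Z$ to the normalization of $Y$ is
$$
\Lambda=\sum_G\ord_G(u)\,G,
$$
where $G$ runs over the double curves in $Y\cap Z$. This divisor does not depend on the test curve.

Given a model, let $c\ge0$ be minimal such that $A=K+\Delta-cN$ is nef over $C'$ on $X_b$. It is rational by the rationality theorem \cite[Theorem 1.18]{fujino}. Since
$$
mA-(K+\Delta)=(m-1)\Big(K+\Delta-\frac{mc}{m-1}N\Big),
$$
Lemma \ref{lem:contract} gives a contraction $\pi:X\to W$ over $C'$. If $c=0$, then $W$ is stable over $C'$ by Lemma \ref{lem:descent}.

For the rest of this section assume $c>0$. Then $-N$ and $-(K+\Delta)$ are $\pi$-ample, and every contracted curve of $X_b$ lies in $Z$. Fix a test curve, with limit $X_0^+=Y^+\cup Z^+$. Put $A^+=\pi^{+*}A_W$ and
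\begin{equation}\label{eq:N}
N^+=\tfrac1c\,(K+\Delta^+-A^+).
\end{equation}
This class is $\pi^+$-ample. It is $\Q$-linearly equivalent to $\ell Z^+$, because that holds in codimension one.

\subsection{The flipped surface}

\begin{lemma}\label{lem:curves}
The morphism $\pi$ is an isomorphism over the generic point of every double curve of $W_b$ and of every curve in $\pi(\Delta_b)$.
\end{lemma}

\begin{proof}
Let $y$ be a general point of a curve in $W_b$, and suppose that $\pi^{-1}(y)$ is not a point. It is then a connected curve, whose components move in collapsed components of $X_b$. Each is $(K+\Delta)$-negative, so by adjunction it meets the conductor and boundary in at most one point in total. The fiber also meets a component of $X_b$ that is not collapsed. Hence it is irreducible, it meets the rest of $X_b$ once, and it misses $\Delta_b$. So $y\notin\pi(\Delta_b)$, and $W_b$ has only one branch at $y$.
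\end{proof}

Let $P$ be a component of the normalization of $W_b$. The corresponding normalized components of $X_b$ and $X_0^+$ give birational morphisms
$$
(P^-,\Theta^-)\xrightarrow{\ \pi\ }(P,\Theta)\xleftarrow{\ \pi^+\ }(P^+,\Theta^+),\qquad \Theta=\pi^+_*\Theta^+.
$$
The divisor $\Theta$ consists of the double curves of $W_b$ and the curves in $\pi(\Delta_b)$, so it is independent of the test curve. By Lemma \ref{lem:curves}, $\Theta\le\pi_*\Theta^-$. When $P$ comes from $Y$, we write $\Lambda$ and $\Lambda^+$ for the divisors $\sum\ord_G(u)G$ on $P$ and $P^+$, summed over the double curves in $Y^+\cap Z^+$.

\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}
\item The pair $(P,\Theta)$ is lc. Over a neighborhood of a point that is an lc center, it is isomorphic to $(P^-,\Theta^-)$.
\item A flipped curve $E\subset P^+$ has log discrepancy less than $1$ for $(P,\Theta)$. It contains no lc center of $(P^+,\Theta^+)$. In particular $E\not\subset\Theta^+$.
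\item Every flipped curve lies in $Y^+$ and not in $Z^+$. It meets $\Lambda^+$, and
$$
K_{P^+}+\Theta^+-c\Lambda^+=\pi^{+*}(K_P+\Theta-c\Lambda).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The class $K_{P^-}+\Theta^-$ is anti-ample over $P$. By negativity, log discrepancies do not decrease from $(P^-,\Theta^-)$ to $(P,\Theta)$. They increase strictly over any point where the pairs differ. This proves (1).

The class $K_{P^+}+\Theta^+$ is ample over $P$. So $\pi^{+*}(K_P+\Theta)-K_{P^+}-\Theta^+$ has positive coefficient on each flipped curve. Together with (1), this gives (2).

We have $Z^+\cdot E>0$, hence $Y^+\cdot E<0$ and $E\subset Y^+$. By (2), $E$ is not a double curve, so it is not in $Z^+$. By (2) and Lemma \ref{lem:curves}, $\ell Z^+$ restricts to $\Lambda^+$. The rest of (3) follows from \eqref{eq:N}.
\end{proof}

In particular, the normalization of $Z^+$ and its boundary are determined by $W_b$. Each component of $\Lambda^+$ is glued to a curve on $Z^+$, and $\tau$ preserves the different. Therefore:
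\begin{equation}\label{eq:diff}
\text{the different of $(P^+,\Theta^+)$ along $\Lambda^+$ is independent of the test curve.}
\end{equation}

\begin{prop}\label{prop:flip}
Let $w$ be a point of $\Lambda\subset P$.
\begin{enumerate}
\item If $w$ is not dihedral, then over $w$ the morphism $P^+\to P$ is toric, has at most two exceptional curves, and is independent of the test curve.
\item If $w$ is dihedral, there are at most two possibilities for $P^+\to P$ over $w$.
\end{enumerate}
Consequently the limit $X_0^+\to W_b$ is determined up to at most one binary choice at each dihedral point that lies under a flipped curve.
\end{prop}

\begin{proof}
(1) Write the germ as the toric surface of a cone $\langle e_1,e_2\rangle$ in a lattice $L$. Its invariant curves are $D_1,D_2$, with $D_1\subset\Lambda$. A flipped curve has log discrepancy less than $1$ for $(P,D_1+D_2)$. This number is an integer, so it is $0$ and the curve is toric.

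Let $\lambda$ be the linear function on $L$ that gives the log discrepancies of $(P,\Theta-c\Lambda)$. Thus $\lambda(e_i)=c\ord_{D_i}(u)>0$ if $D_i\subset\Lambda$. By Lemma \ref{lem:structure}(3), $\lambda(e)=1$ for each primitive ray generator $e$ of $P^+$ whose curve is not in $\Theta^+$. Moreover, every exceptional ray is adjacent to some $e_i$ with $D_i\subset\Lambda$. So there are at most two exceptional rays, and it suffices to determine the ray $e$ adjacent to such an $e_i$.

Consider the coefficient of the different on $D_i$ over $w$, which is known by \eqref{eq:diff}. If it is $1$, then $e$ belongs to $\Theta^+$ and nothing is extracted. If it is $1-1/d$, then $e$ is the unique vector in the cone with
$$
\lambda(e)=1,\qquad |\det(e_i,e)|=d.
$$

(2) Write $G=\Theta$ near $w$. Assign to the chain $G,E_1,\dots,E_k$ lattice vectors $v_0,\dots,v_k$ with $\det(v_0,v_1)=1$ and $v_{i-1}+v_{i+1}=-E_i^2\,v_i$. The divisors of log discrepancy $0$ correspond to the primitive vectors $e$ of $\langle v_0,v_k\rangle$, and $\lambda(e)=c\ord_e(\Lambda)$ is linear and positive on this cone. The only other divisors of log discrepancy less than $1$ are the monomial divisors $\Gamma_j$ and $\Gamma_j'$ with weights $(j,1)$ at $E_k\cap\Gamma$ and $E_k\cap\Gamma'$, for $j\ge0$. They have log discrepancy $1/2$.

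The different on $G^+$ has coefficient $1$ exactly when nothing is extracted. Suppose it is $1-1/d$, and put $d_0=\det(v_0,v_k)/\lambda(v_k)$.

Assume first that a divisor $e$ of log discrepancy $0$ is extracted. Every flipped curve meets $G^+$, so $e$ is the only one. It is determined by $\lambda(e)=1$ and $\det(v_0,e)=d$, and these equations force $d\le d_0$.

Otherwise only divisors $\Gamma_j,\Gamma_j'$ are extracted. Lemma \ref{lem:structure}(3) gives $(2j+1)\lambda(v_k)=1$, which determines $j$. The center of $E_k$ lies on $G^+$. So its log discrepancy $\det(v_0,v_k)/d$ for $(P^+,G^+)$ is less than $\lambda(v_k)$, that is, $d>d_0$. On the surface that extracts both $\Gamma_j$ and $\Gamma'_j$, each of them meets $G^+$ and is $(K+G^+)$-positive. Contracting one of them therefore changes the different. So $d$ decides whether one or both are extracted, and the only remaining choice is between $\Gamma_j$ and $\Gamma'_j$.

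Finally, no double curve is flipped, so $\tau$ is determined by $W_b$. Hence the normalization of $X_0^+$ determines $X_0^+$.
\end{proof}

\subsection{Rigidity}

By Lemma \ref{lem:structure}(1), a point of $P$ that is an lc center is also a point of the normalization of $X_b$. So it makes sense to ask whether it is a reflection point.

\begin{prop}\label{prop:rigid}
If no flipped curve lies over a reflection point, then every first order deformation of the limit is trivial.
\end{prop}

\begin{proof}
Let $\theta$ be the trivialization away from the flipped curves given by Lemma \ref{lem:descent}(2). It is enough to extend $\theta$ across the generic point of each flipped curve $E$. It then extends everywhere because $X_0^+$ is $S_2$, and the boundary and the map to $W_b$ are constant by density.

\emph{Step 1: the deformation of the pair is locally trivial at each point $p\in E\cap\Theta^+$.} The pair $(P^+,\Theta^+)$ is plt at $p$. By local stability, the deformation lifts equivariantly to the index one cover of $K+\Delta^+$.

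If $p$ lies on $\Delta^+_0$, the cover is a smooth surface with a smooth curve. The log canonical class of the deformed cover is Cartier, so the curve deforms as a Cartier divisor. Such a deformation is locally trivial.

Suppose $p$ lies on a double curve. If $\tau$ fixed $p$, this curve would not belong to $\Lambda^+$. The image of $E$ in $P$ would then lie on two branches of $\Theta$, and it would be a reflection point. So $\tau(p)\ne p$, and $X^+_0$ is the union of two plt germs. Its index one cover is $(xy=0)\subset\Aff^3$ \cite[Theorem 4.23]{ksb}, and the deformation has the form $xy=\epsilon\,a(z)$. It is trivial at a general point of the double curve, so $a=0$.

\emph{Step 2: the polar part along $E$.} Use the notation of Proposition \ref{prop:flip}(1). Let $e$ be the ray of $E$. After relabeling, its neighbors are $e_1$, with $D_1\subset\Lambda$, and a ray $e'$.

Along the open orbit of $E$ the surface is smooth, and $\theta$ differs from a local trivialization by a meromorphic vector field. The polar part of this field is independent of the local trivialization. It has a Laurent expansion in the monomial fields $\chi^m\partial_v$, where $m\in L^\vee$ and $0\ne v\in L_\CC$. Such a field is regular and tangent along the curve of a ray $e''$ exactly when $\langle m,e''\rangle\ge0$. It has a pole there if $\langle m,e''\rangle\le-2$.

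Suppose that a weight $m$ occurs in the polar part along $E$, so that $\langle m,e\rangle\le-1$. Computing with the trivialization of Step 1 gives
\begin{equation}\label{eq:weight}
\langle m,e_i\rangle\ge0\quad\text{whenever $E$ meets a component $D_i$ of $\Theta^+$.}
\end{equation}
Write $e=\alpha e_1+\beta e'$ with $\alpha,\beta>0$. Then $\langle m,e'\rangle\le-1/\beta$, so by \eqref{eq:weight} the curve $E'$ of $e'$ is not in $\Theta^+$. Hence $\lambda(e')=1$ and $\beta=1-\alpha\lambda(e_1)<1$. We conclude that
$$
\langle m,e'\rangle\le-2 .
$$
Note also that $m$ is not a negative multiple of $\lambda$, since $\langle m,e_1\rangle\ge0$ and $\lambda(e_1)>0$.

\emph{Step 3: the point $E\cap E'$.} Here the index one cover is $xy=s^k$. Since $\lambda(e)=\lambda(e')=1$, we have $s=\chi^\lambda$. The deformation of the cover is $xy=s^k+\epsilon\,a(s)$ with $\deg a\le k-2$. The coordinates $(x,s)$ and $(y,s)$ give equivariant trivializations, one at the generic point of $E$ and one at the generic point of $E'$. They differ by the field $a(s)s^{-k}y\partial_y$, all of whose weights are negative multiples of $\lambda$.

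So the two vector fields that compare $\theta$ with these trivializations have the same term of weight $m$. As $\langle m,e'\rangle\le-2$, this term has a pole along $E'$. Thus $E'$ is a flipped curve, and $m$ occurs in its polar part. Then $E'$ meets $D_2\subset\Lambda$, and \eqref{eq:weight} applied to $E'$ gives $\langle m,e_2\rangle\ge0$. Now $m$ is nonnegative on the whole cone, which contradicts $\langle m,e\rangle\le-1$. So the polar part vanishes and $\theta$ extends.
\end{proof}

\begin{prop}\label{prop:tail}
Suppose that in the successive steps above, for all test curves, no flipped curve lies over a reflection point. Then there is a locally stable family over $B$ that is stable over $C'$. It agrees with the initial family over $B^\circ$, on an open set that is dense in each of its fibers, and away from $o$ on every test curve. The hypothesis holds if the initial surface $Y$ has no reflection point over $o$.
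\end{prop}

\begin{proof}
Start with a model with $c>0$. By Propositions \ref{prop:flip} and \ref{prop:rigid}, Lemma \ref{lem:descent}(3) gives $X^+$ over $B$. Define $N^+$ over $B$ by \eqref{eq:N}. For small $\delta>0$, the class $K+\Delta^+-(c-\delta)N^+=A^++\delta N^+$ is ample over $C'$. By Lemmas \ref{lem:curves} and \ref{lem:structure}, $X^+$ is again a model.

Each step contracts a curve of $Z$ and extracts none on $Z^+$. So the sum of the Picard numbers of the normalized components of $Z$ drops. After finitely many steps we reach $c=0$, and the last contraction gives the family. After shrinking $B$, each step is an isomorphism over an open set that is dense in each fiber of the new family.

For the last assertion, Lemma \ref{lem:structure}(1) and (2) show that every reflection point of $X_0^+$ is a reflection point of $X_b$.
\end{proof}

\section{From twisted surfaces to stable pairs}

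\begin{theorem}\label{thm:main}
Let $B\to\calF$ be a family such that the preimage $B^\circ$ of $\calF_V^\circ$ is schematically dense. If the fiber over $b$ comes from a twisted stable map without reflections, then a stabilization exists in a neighborhood of $b$.
\end{theorem}

\begin{proof}
Denote the given family by $f_0:X^0\to C^0$. If $C^0_b$ has a tail, it has an irreducible one. Remove it using Lemma \ref{lem:reflection} and Proposition \ref{prop:tail}. This does not change the surface near the other nodes of the base curve, so we can repeat. We obtain a contraction $\rho:C^0\to C$, such that $C_b$ has no tails, and a family $f:(X,\Delta)\to C$ that is stable over $C$.

We claim that the class $J$ on $X$ defined by \eqref{eq:J} is nef on $X_b$. Work on a test curve and let $H$ be ample on $C$. There are effective $\rho$-exceptional $\Q$-divisors $T_1,T_2$ such that $K_{C^0}=\rho^*K_C+T_1$ and $\rho^*H-T_2$ is ample. The class $J^0$ on $X^0$ is nef and $f_0$-ample. So for rational $\delta>0$ the class
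$$
J^0+\delta f_0^*(\rho^*H-T_2)=K+\Delta^0+f_0^*\rho^*(\delta H-K_C-\Sigma)-f_0^*(T_1+\delta T_2)
$$
is ample. By Lemma \ref{lem:forms}, sections of its multiples give sections of multiples of $J+\delta f^*H$. They have no common zero outside the fibers over the finitely many points to which tails were contracted. Letting $\delta\to0$, we see that $J$ is nonnegative on every curve not contained in those fibers. It is positive on curves in fibers, and the claim follows.

As there are no tails, $K_C+\Sigma$ is the pullback of $K_{\overline C}+\Sigma$. So $K+\Delta$ is nef over $\overline C$ on $X_b$. Lemmas \ref{lem:contract} and \ref{lem:descent} give a contraction to a family $\overline X$ that is stable over $\overline C$. The class $J$ descends to a class that is nef on $\overline X_b$ and ample over $\overline C$. Since $K_{\overline C}+\Sigma$ is ample over $V$, the family $\overline X$ is stable over $V$ near $b$.
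\end{proof}

Apply this to \'etale charts of $\calF_V$ and glue by Lemma \ref{lem:unique}. This proves the first assertion of Theorem \ref{thm:A}. When $\gamma=0$ there are no stabilizers, hence no reflections, and $\varphi_V$ extends to all of $\calF_V$.

\begin{theorem}\label{thm:count}
If the fiber over $b$ comes from a twisted stable map with $r$ reflections, then the test curves through $b$ have at most $2^r$ limits in $\calA(V)$.
\end{theorem}

\begin{proof}
On a single test curve all flips exist after a finite base change, so the construction above computes the limit in $\calA(V)$. Each threshold and each contraction of the central fiber is determined by the previous central fiber and the restriction of $N$ to it. By Proposition \ref{prop:flip} and \eqref{eq:N}, the same is true of each flip, up to binary choices at dihedral points. Each such point is the image of a reflection, by Lemmas \ref{lem:structure} and \ref{lem:reflection}. It is used at most once, because flipped curves contain no lc centers.
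\end{proof}

\section{Elliptic surfaces}\label{sec:elliptic}

Reflections do occur for $(\gamma,\nu)=(1,1)$, for instance at twisted fibers of type $I_k^*$ with $k\ge1$. We show that no flip takes place there. This agrees with the description of stable reduction in \cite{ln} and \cite[Appendix B]{ab2}.

\begin{theorem}\label{thm:elliptic}
If $(\gamma,\nu)=(1,1)$, then Theorem \ref{thm:main} holds at every point $b$.
\end{theorem}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:tail}. Work on a test curve, over a neighborhood of $o$ in $C'_R$. Suppose that a flipped curve $E\subset P^+$ lies over a reflection point $w$. The stable fibers are irreducible, so $\Lambda^+$ is a positive multiple of one curve $G^+$.

Near $w$ the surface $P$ is still the normalization of the twisted surface. So $w$ is not on the section, and $\Lambda$ is the Cartier divisor $u=0$ there. The log discrepancy of $E$ for $(P,\Theta-c\Lambda)$ equals $1$, and it is at least $c\ord_E(u)$. Hence $c\le1$.

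We claim that the section $S^+\subset X_R^+$ is disjoint from $Z^+$. By adjunction, the normalization of the section in a locally stable family is a family of nodal curves. Over our neighborhood, $K+\Delta$ restricts to its canonical class. In the initial model this class is ample over $C_R$, so the normalized section is $C_R$. Now suppose that $S^+$ meets the $\Q$-Cartier divisor $Z^+$. It then does so along a boundary curve of $X_0^+$, which can only be the transform of $T$. So the normalization of $S^+$ is again $C_R$, and
$$
A^+\cdot T=K_{C_R}\cdot T-c\,\ell\,T^2=c-1\le0 .
$$
But $A^+$ is positive on every curve over $o$ that is not flipped, and boundary curves are not flipped. This proves the claim.

Over the complement of $o$, the family is a family of stable genus one curves, and its canonical bundle is pulled back from the base. Since $C_R'$ is smooth at $o$, this bundle is trivial after shrinking. So $A^+\sim_\Q S^+$ outside $Z^+$. Restricting to $P^+$ gives $A^+|_{P^+}\sim_\Q S_0+kG^+$ for some $k\in\Q$, where $S_0$ is the section of $P^+$. The curve $S_0$ misses both $E$ and $G^+$. Intersecting with $E$ gives $k=0$, and then $A^+\cdot G^+=0$. This is impossible, because $G^+$ is not flipped.
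\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Twisted surfaces with two stable limits}

In this section $\gamma\ge2$, or $\gamma=1$ and $\nu\ge2$. We construct a degeneration whose twisted limit has a symmetry that its stable limit lacks.

\subsection{A family of hyperelliptic curves}

Choose general real numbers $w_1,\dots,w_{2\gamma-1}$ and put $q(w)=\prod(w-w_i)$. Let $R$ be a small Zariski neighborhood of $0$ in the $t$-line. Let $X^\flat\to\Aff^1_u\times R$ be the family of double covers of $\PP^1_x$ given by
\begin{equation}\label{eq:x}
y^2=t^2x^{2\gamma+2}+x(2+ux)\,q(u+u^2x).
\end{equation}
In the coordinates $z=1/x$ and $\tilde y=z^{\gamma+1}y$ this reads
\begin{equation}\label{eq:z}
\tilde y^2=t^2+\Phi(z,u),\qquad \Phi=z(2z+u)\prod_i\big((u-w_i)z+u^2\big).
\end{equation}
There are two sections $S_\pm=\{z=0,\ \tilde y=\pm t\}$. For $\nu\le2$ we mark $\nu$ of them.

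Let $Y$ be the surface $t=0$. The substitution $w=u+u^2x$, $y_1=u^2y$ identifies it, for $u\neq0$, with
\begin{equation}\label{eq:w}
y_1^2=u\,(w^2-u^2)\,q(w).
\end{equation}
This surface has the automorphism $\iota(u,w,y_1)=(-u,w,\sqrt{-1}\,y_1)$, whose square is the hyperelliptic involution.

\begin{lemma}\label{lem:family}
For $\nu\le2$, the family defines a morphism from the complement of the origin in $\Aff^1\times R$ to $\Mst$. It extends over $u=\infty$ after adjoining a square root of $1/u$.
\end{lemma}

\begin{proof}
For $t=0$ and $u\ne0$, the branch points are $\pm u,w_i,\infty$, and no three coincide. Let $t\ne0$. The root $x=0$ of \eqref{eq:x} is at most double. Any other triple root satisfies $\Phi_z=\Phi_{zz}=0$ and $\Phi=-t^2$. For general real $u$ the roots of $\Phi(\cdot,u)$ are real and simple, so $\Phi_z$ has simple roots by Rolle's theorem. Also $\Phi(\cdot,u)$ is never constant. Hence $\Phi_z=\Phi_{zz}=0$ is a finite set, and after shrinking $R$ there are no triple roots. So the fibers are nodal and $S_\pm$ lie in their smooth loci. For $\nu=2$ we separate the sections by Knudsen's stabilization \cite{knudsen}.

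Near infinity put $v=1/u$, $r=vz$ and $y'=v^{2\gamma}\tilde y$. Then
$$
y'^2=t^2v^{4\gamma}+r(2r+1)\prod_i\big((1-w_iv)r+1\big).
$$
For $\gamma=1$ the fibers over $v=0$ are smooth. For $\gamma\ge2$ put $v=v_1^2$, and blow up $(v_1,r+1,y')$ with weights $(1,2,2\gamma-1)$. Each fiber over $v_1=0$ becomes an elliptic curve joined at a node to a smooth curve of genus $\gamma-1$.
\end{proof}

For $\nu\ge3$ we use one of two variants.

(a) Start from the case $\nu=2$, and glue along $S_+$ a constant rational curve carrying $\nu-1$ marked points.

(b) To keep the generic fiber smooth, choose distinct nonzero constants $c_1,\dots,c_{\nu-2}$. Mark $S_\pm$ and the points $z=c_jut^2$, $\tilde y=ts_j$. They are defined on the cover $\mathbf C\to\PP^1\times R$ given by
$$
s_j^2=1+t^{-2}\Phi(c_jut^2,u),\qquad j=1,\dots,\nu-2 .
$$
The right side has degree $4\gamma$ in $u$ and equals $1+c_ju^{4\gamma}$ at $t=0$. So $\mathbf C$ is smooth over $R$ and \'etale over $u=0$ and $u=\infty$.

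The conclusion of Lemma \ref{lem:family} holds on $\mathbf C$ away from the points over the origin. Indeed, along $u=0$, $t\ne0$, the sections meet with distinct slopes and one blowup separates them. Along $t=0$, $u\ne0$, blow up the curve $t=\tilde y=z=0$. The sections meet the new rational curve at the distinct points $\tilde y/t=\pm1,s_j$. At $u=\infty$ we use the coordinate $y'/t$; there only $S_+$ and $S_-$ still meet, and we stabilize. The involution $u\mapsto-u$ lifts to $\mathbf C_0$ with each $s_j$ invariant. This lift fixes all points over $u=0$ and $u=\infty$.

In every case the curves over $t=0$, $u\neq0$ are the fibers of $Y$, with a genus $0$ curve attached at $w=\infty$ if $\nu\ge2$. The automorphism $\iota$ extends to this family, by the identity on the genus $0$ part.

\subsection{The two limits near the origin}

We now work on an \'etale neighborhood of the origin of the $(u,t)$-plane. After a base change in $t$, let $X$ be the extension of our family given by twisted stable reduction. Let $\overline X$ be the extension that is stable over the $(u,t)$-plane. Both are unique, and both agree with the given family away from the origin.

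\begin{prop}\label{prop:symmetry}
The automorphism $\iota$ extends to the limiting twisted stable map, by the identity over the tail at the origin. Neither $\iota$ nor $\iota^{-1}$ extends to an automorphism of the pair $(\overline X_0,\overline\Delta_0)$ near $u=0$.
\end{prop}

\begin{proof}
Put $u=u_1^2$ and $y_1=u_1y_2$. Then \eqref{eq:w} becomes $y_2^2=(w^2-u_1^4)q(w)$. So the tail is attached at a node with stabilizer $\mu_2$, which acts on the fiber by the hyperelliptic involution. In this chart $\iota$ multiplies $u_1$ by $\sqrt{-1}$ and fixes $w$ and $y_2$. It is thus the identity on the fiber over the node, and the first assertion follows.

For the second, consider the section
$$
\omega=\frac{dx\wedge du}{y}=-\frac{z^{\gamma-1}dz\wedge du}{\tilde y}
$$
of $\omega_{X^\flat/R}$. We claim that $x\,\omega^m$ is a section of $m(K+\Delta)$ on $X$ for large divisible $m$.

The restriction of $\omega$ to $Y$ is $dw\wedge du/y_1$. This is a regular form on the double cover of $\PP^1_w\times\Aff^1_u$ given by \eqref{eq:w}, whose singularities have type $A_1$ or $D_4$. So it is regular on every resolution of $Y$. By \eqref{eq:z}, the singularities of $X^\flat$ over the origin have the form $(\tilde y-t)(\tilde y+t)=\Phi$ with $\Phi$ reduced, so they are rational. Let $\mu:\widetilde X\to X^\flat$ be a log resolution, and let $\widetilde Y$ be the strict transform of $Y$. Grauert--Riemenschneider vanishing gives an exact sequence
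$$
0\to\omega_{X^\flat}\to\mu_*\omega_{\widetilde X}(\widetilde Y)\to\mu_*\omega_{\widetilde Y}\to0 .
$$
Comparing with the residue sequence of $Y\subset X^\flat$, we see that $\omega\wedge dt/t$ lies in the middle term. So it has no pole along any divisor over $X^\flat$ other than $Y$. It follows that $\omega$, as a section of $\omega_{X/R}$, vanishes on every component of $X_0$ other than $Y$, leaving aside the constant component of variant (a). This is unaffected by base change in $t$. Hence $x\,\omega^m$ is regular along these components for large $m$.

For $t\ne0$, the poles of $x$ lie on $S_\pm$ and, in variant (b), on exceptional curves. The form $\omega$ vanishes on all of these, except on $S_\pm$ when $\gamma=1$. In that case $S_\pm$ are part of the boundary or the conductor. In variant (a) the residue of $x\,\omega^m$ along $S_+$ is zero, and we extend it by zero on the constant component. This proves the claim. By Lemma \ref{lem:forms}, $x\,\omega^m$ is also a section on $\overline X$.

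Suppose that $\iota^{\pm1}$ extends to $\overline X_0$. On $Y$ we have $x=(w-u)/u^2$, so $\iota^{\pm1}$ sends $x$ to $x+2/u$, and it multiplies $\omega$ by a constant. Since $K+\overline\Delta$ is relatively ample, a power of the transformed section lifts from $\overline X_0$ to a section $\sigma$ on $\overline X$. Up to a constant,
$$
\sigma|_Y=(x+2/u)^k\,\omega^{mk},\qquad k>0.
$$
Now consider the curve $\Gamma=\{u=t=0,\ y^2=2q(0)x\}$ in the affine chart \eqref{eq:x}. Near $\Gamma$ this chart is smooth over $R$, and $\omega$ generates its relative canonical bundle. The complement of $\Gamma$ in such a neighborhood is an open subset of $\overline X$ that misses the boundary. As $\Gamma$ has codimension two, $\sigma/\omega^{mk}$ is regular along $\Gamma$. But its restriction $(x+2/u)^k$ to $Y$ has a pole along $\Gamma$, a contradiction.
\end{proof}

\subsection{Global examples}

\begin{theorem}\label{thm:example}
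Let $2g-2+n>0$. There are two families in $\calK_{g,n}(\Mst)$ over a smooth pointed curve, whose general members have smooth base curves, with isomorphic central fibers and different limits in $\calF^v_{g,n}(\gamma,\nu)$. For large $g$ the limits are not isomorphic as pairs. The general members can be taken to be normal surfaces for all $(g,n)$ if $\nu\le2$, and for some $(g,n)$ if $\nu\ge3$.
\end{theorem}

\begin{proof}
First note that the generic fiber of $Y$, with the point $w=\infty$ marked if $\gamma=1$, has only the automorphisms $1$ and $\iota^2$. For $\gamma=1$ this holds because $j$ is not constant. For $\gamma\ge2$, take a projective transformation that preserves $\{\pm u,w_i,\infty\}$ and let $u\to0$. It specializes to a transformation that fixes $0$ and permutes the $2\gamma\ge4$ general points $w_i,\infty$. So it fixes these points and is the identity.

Fix a smooth $n$-pointed curve $(C,\Sigma)$ of genus $g$. Let $h$ be a general section of $\calO_C(2D)$, where $D$ is effective of large degree. The poles of the function $h$ have even order, and its zeros are simple and disjoint from $\Sigma$. No nontrivial automorphism of $(C,\Sigma)$, or of $C$ if $g\ge2$, preserves $h^{-1}(0)$. Pull back our family to $C\times R$, once by $u=h$ and once by $u=-h$. Use variant (a) if $\nu\ge3$.

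By Lemma \ref{lem:family}, in both twisted limits the base curve is $C$ with a tail at each zero of $h$. Near each zero, both families are the local family studied above. By Proposition \ref{prop:symmetry}, $\iota$ over $C$ and the identity over the tails give an isomorphism of the two twisted limits.

An isomorphism of the two limits in $\calF^v_{g,n}(\gamma,\nu)$ covers an automorphism of $(C,\Sigma)$. This automorphism preserves $h^{-1}(0)$, which is the set of points where the generic fiber does not have stable reduction. So it is the identity. The isomorphism then restricts to $\iota^{\pm1}$ on the genus $\gamma$ component of the generic fiber, contrary to Proposition \ref{prop:symmetry}.

The fibers of the stable limits over $C$ are connected. The irregularities of resolutions of their components are bounded independently of $C$ and $h$. If $g$ exceeds this bound, every morphism to $C$ contracts these fibers. So any isomorphism of pairs covers an automorphism of $C$, and the same argument applies.

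Finally let $\nu\ge3$ and use variant (b). Mark the points of $\mathbf C$ over $u=\infty$, with the orbifold structure needed to extend the family. In the first family, also mark a section through a general point $p\in\mathbf C_0$. In the second, mark a section through $\iota(p)$ instead. Then $\iota$ identifies the twisted limits, and it induces the only isomorphism between the two pointed curves. As before, the stable limits differ.
\end{proof}

\end{document}
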